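\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The sharp Hardy uncertainty principle for anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the critical rate of spatial decay at $k\ge2$ distinct times for solutions of $i\partial_tu=(-\Delta+|x|^s)u$ in $\R^d$, for every $s>2$. The rate depends only on $s$ and $k$, and not on the times, the dimension, or lower order radial powers in the potential. For instance, a solution of the quartic oscillator which is $O(e^{-c|x|^3})$ at two different times vanishes if
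\[
c>\frac16\Big(\frac{1+\sqrt5}{2}\Big)^{5/2},
\]
and this constant is best possible. Below the critical rate we also obtain a sharp analogue of Vemuri's theorem on Hermite coefficients. The proofs combine an exact quantization condition with a Carlson-type theorem for Casorati determinants.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Hardy's uncertainty principle} \cite{Hardy} can be read as a statement about the harmonic oscillator $H_0=-\Delta+|x|^2$, whose flow passes through the Fourier transform. By Mehler's formula, it says that if
\begin{equation}\label{eq:hardy}
|f(x)|+|e^{-iTH_0}f(x)|\le Ce^{-a|x|^2/2}
\end{equation}
and $a|\sin 2T|>1$, then $f=0$. If $a|\sin2T|<1$, such functions form an infinite-dimensional space.

In the subcritical range one asks what else \eqref{eq:hardy} implies. For $d=1$, $T=\pi/4$ and $a=\tanh 2\alpha$, Vemuri \cite{Vemuri} showed that the Hermite coefficients of $f$ are $O(n^{-1/4}e^{-\alpha n})$, and conjectured the optimal Gaussian bound valid at all times. Kulikov, Oliveira and Ramos \cite{KOR} proved that bound outside a discrete set of times, and Radchenko and Ramos \cite{RR} proved it for all times in dimension one. See also \cite{GT,Ch}.

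In the supercritical range, Escauriaza, Kenig, Ponce and Vega \cite{EKPV} showed that the threshold for the free flow persists under large classes of bounded potentials, and Cassano and Fanelli \cite{CF} treated perturbed harmonic oscillators. We refer to the survey \cite{FM}, and to \cite{CGM,FS} for recent developments.

All of these results concern quadratic Hamiltonians and their perturbations. Potentials of faster growth behave very differently. There is no Mehler formula, particles of high energy come back to the origin in arbitrarily short time, and in dimension one the propagator kernel is nowhere $C^1$ \cite{Yajima}. We know of no form of Hardy's principle for such potentials, even with a non-optimal constant. The purpose of this paper is to prove the sharp one.

Let $d\ge1$, $s>2$, and
\[
H=-\Delta+v(|x|),\qquad v(r)=r^s+\sum_{m=1}^{M}\alpha_mr^{s_m},\qquad \alpha_m\in\R,\quad 0\le s_m<s .
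\]
This includes every radial polynomial potential of degree at least four that is bounded below, after rescaling. Put
\[
S(r)=\frac{r^{1+s/2}}{1+s/2},\qquad \rho=\frac12+\frac1s,\qquad \theta_*=\frac{\pi}{2\rho},\qquad b=\int_0^1\sqrt{1-t^s}\,dt .
\]
The eigenfunctions of $H$ decay like $e^{-(1+o(1))S(|x|)}$. Given distinct real numbers $t_1,\dots,t_k$, we therefore define the Hardy class
\[
E_a=\big\{f\in L^2(\R^d)\colon |e^{-it_jH}f(x)|\ll e^{-aS(|x|)}\ \text{for } j=1,\dots,k\big\}.
\]
Its size is governed by the function
\[
h_a(\theta)=\int_0^\infty\Big(\Re\sqrt{t^s-e^{i\theta}}-at^{s/2}\Big)_+\,dt .
\]
As $a$ runs over $[1,\infty)$, the value $h_a(\theta_*)$ decreases continuously and strictly from $b$ to $0$. Hence, for $k\ge2$, there is a unique $a_k>1$ with
\[
h_{a_k}(\theta_*)=\Big(1-\frac1k\Big)b .
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $t_1,\dots,t_k$ be any distinct times.
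\begin{enumerate}
\item[(i)] If $a>a_k$, then $E_a=\{0\}$.
\item[(ii)] If $a<a_k$, then $E_a$ is infinite-dimensional.
\end{enumerate}
For $s=4$ one has $a_2=\frac12\big(\frac{1+\sqrt5}2\big)^{5/2}=1.665\ldots$
\end{theorem}

In contrast with \eqref{eq:hardy}, there are no resonant times, and the threshold does not blow up as the times approach each other. Each additional time lowers the threshold, and $a_k$ tends to the rate $1$ of the eigenfunctions as $k\to\infty$.

Our second result is the counterpart of Vemuri's theorem. Let $\Pi_\lambda$ be the projection onto the eigenspace of $H$ with eigenvalue $\lambda$. For $1<a<a_k$ set
\[
\kappa(a)=\max_{0\le\theta<\theta_*}\frac{(1-\frac1k)\,b\sin\rho\theta-h_a(\theta)}{\cos\rho\theta}.
\]

\begin{theorem}\label{thm:coeff}
Let $1<a<a_k$. Then $\kappa(a)>0$. If $f\in E_a$ is the product of a radial function and a spherical harmonic, or if $d=1$ and $f\in E_a$ is arbitrary, then
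\[
\|\Pi_\lambda f\|_2\ll_{f,\eps} e^{-(\kappa(a)-\eps)|\lambda|^\rho}\qquad\text{for every }\eps>0 .
\]
The statement is false with any larger number in place of $\kappa(a)$.
\end{theorem}

For a fixed spherical harmonic, the $n$-th eigenvalue satisfies $\lambda^\rho\sim\pi n/b$, so this is exponential decay in $n$.

We do not decide the critical case $a=a_k$. The proofs use both the radial symmetry and the analyticity of the potential.

Both theorems rest on the following result in function theory, which we apply with $\Lambda$ an analytic interpolation of the eigenvalues.

\begin{theorem}\label{thm:tool}
Let $\Lambda$ be holomorphic for large $|w|$ in a sector around the positive axis, real on that axis, and such that $\Lambda(w)\sim c_0w^p$ with $c_0>0$ and $1<p<2$. Let $t_1,\dots,t_k$ be distinct real numbers and let $\eta>0$ be small. Let $N\to\infty$ through a sequence of reals, and for each $N$ let $F_1,\dots,F_k$ be holomorphic in the disc $|w-N|<\eta N$ and satisfy there, uniformly,
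\begin{equation}\label{eq:type}
|F_j(w)|\le \exp\big(\sigma|\Im w|+o(N)\big),
\end{equation}
where $\sigma\ge0$. Assume one of the following, for all but $o(N)$ integers $n$ in the disc.
\begin{enumerate}
\item[(A)] The numbers $e^{it_j\Lambda(n)}F_j(n)$, $1\le j\le k$, are equal, and $\sigma<(1-\frac1k)\pi$.
\item[(B)] These numbers have sum zero, and $\sigma<\pi/k$.
\end{enumerate}
Then $\limsup N^{-1}\log|F_j(N)|<0$ for every $j$.
\end{theorem}

Case (A) gives uniqueness. Case (B) is the dual statement, and gives existence. The determinant in the proof is a form of Cartan's Wronskian argument, whose difference version is due to Halburd, Korhonen and Tohge \cite{HKT}. Entire functions of the spectral parameter were used for two-time uniqueness on the lattice in \cite{JLMP}. The interpolation of the eigenvalues comes from the rotation method of Sibuya \cite{Sibuya} and is a form of the exact quantization of Voros \cite{Voros}; we prove the version that we need.

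\subsection*{Notation}
We write $A\ll B$ for $|A|\le CB$, and $A\asymp B$ if also $B\ll A$. The positive constants $C,c$ may change from line to line and may depend on all fixed data. Powers are principal branches. We abbreviate $\delta_k=1-1/k$.

A \emph{sinusoid} is a linear combination of $\cos\rho\theta$ and $\sin\rho\theta$. The \emph{indicator} of an entire function $G\not\equiv0$ with $\log|G(\lambda)|\le C(1+|\lambda|^\rho)$ is $h_G(\theta)=\limsup_{t\to\infty}t^{-\rho}\log|G(te^{i\theta})|$. We use the following facts from \cite[Chapters I--III]{Levin}.
\begin{itemize}
\item The indicator is finite, and $\log|G(te^{i\theta})|\le t^\rho(h_G(\theta)+o(1))$ uniformly in $\theta$. It does not change if $G$ is multiplied by a nonzero entire function of order less than $\rho$.
\item The indicator is trigonometrically convex, as is any continuous $h$ for which $|\lambda|^\rho h(\arg\lambda)$ is subharmonic. That is, on an interval of length less than $\pi/\rho$ it lies below every sinusoid that majorizes it at the endpoints. Such a function has a supporting sinusoid at every point, and lies above it up to distance $\pi/\rho$ from that point.
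\item A canonical product with positive zeros, whose counting function is asymptotic to $D\lambda^\rho$, has logarithm asymptotic to $\frac{\pi D}{\sin\pi\rho}(-\lambda)^\rho$ on every ray other than the positive axis.
\end{itemize}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:coeff} and \ref{thm:tool}}

\subsection{Proof of Theorem \ref{thm:tool}}\label{sec:tool}
We start with the last of the three results, on which the other two depend. Suppose that it fails. Along a subsequence, $|F_{j_0}(N)|\ge e^{-o(N)}$ for some $j_0$. We shall pass to further subsequences and decrease $\eta$ without comment.

Say that a family $F=F_N$ has \emph{type} $\sigma$ if it satisfies \eqref{eq:type}. Say that it is \emph{negligible} if $|F|\le e^{-cN}$ on $|w-N|<cN$ for some $c>0$ and all large $N$. For $F$ of type $\sigma$, consider the subharmonic functions
\[
U_{F,N}(\zeta)=N^{-1}\log|F(N+N\zeta)|,\qquad |\zeta|<\eta .
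\]
By \cite[Theorems 3.2.12 and 3.2.13]{Hor}, we may assume that they either tend to $U_F\equiv-\infty$ locally uniformly, or converge in $L^1_{\rm loc}$, together with their gradients, to a subharmonic function $U_F\le\sigma|\Im\zeta|$. Moreover, $\limsup_N\sup_KU_{F,N}\le\sup_KU_F$ for compact $K$. Since $U_F$ is upper semicontinuous, $F$ is negligible if $U_F(0)<0$. Otherwise $U_F(0)=0$, and $F$ is not negligible.

\begin{lemma}\label{lem:sampling}
Let $F$ have type $\sigma$. Then $F$ is negligible in each of the following cases.
\begin{enumerate}
\item[(a)] $\sigma<q\pi$, and $F$ vanishes to order at least $q$ at all but $o(N)$ integers of the disc.
\item[(b)] $\sigma<\pi$, and $|F(n)|\le e^{-cN}$ at all but $o(N)$ integers with $|n-N|<cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume $U_F\not\equiv-\infty$. The measure $\frac1{2\pi}\Delta U_F$ dominates $q$ times length on the real axis. Hence $U_F-q\pi|\Im\zeta|$ is subharmonic. It is at most $(\sigma-q\pi)|\Im\zeta|$, so the sub-mean value inequality gives $U_F(0)<0$.

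For (b), let $P(w)=\sum F(n)\frac{\sin\pi(w-n)}{\pi(w-n)}$, summed over the integers in the hypothesis. Then $|P|\le e^{-cN/2}$ on $|w-N|<cN/10$, and (a) applies to $F-P$ on that disc with $q=1$.
\end{proof}

Let $J$ be the set of those $j$ for which $F_j$ is not negligible, so that $j_0\in J$. Form the Casorati determinant
\[
W(w)=\det\Big(F_j(w+m)\,e^{it_j(\Lambda(w+m)-\Lambda(w))}\Big)_{j\in J,\ 0\le m<|J|}.
\]
Cauchy's estimates give $\Lambda'(w)\sim c_0pw^{p-1}$. Since $p<2$, the exponential factors are $e^{o(N)}$, and $W$ has type $|J|\sigma$.

We claim that $W$ is not negligible. Let $\Omega$ be a closed disc in $|\zeta|<\eta$ which misses the real axis, and write $w=N+N\zeta$ with $\zeta\in\Omega$. The functions
\[
\log\Big|\frac{F_j(w+m)}{F_j(w)}\Big|=N\Big(U_{F_j,N}\big(\zeta+\tfrac mN\big)-U_{F_j,N}(\zeta)\Big)
\]
are bounded in $L^1(\Omega)$, because the gradients are bounded in $L^1_{\rm loc}$. So they are $O(\log N)$ outside a subset of $\Omega$ of area $o(1)$. On the other hand,
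\[
\Im\big(\Lambda(w+m)-\Lambda(w)\big)=mY+o(N^{p-1}),\qquad Y=c_0p\Im w^{p-1},\quad |Y|\asymp N^{p-1}.
\]
Outside the exceptional set, the term of the determinant given by a bijection $j\mapsto m(j)$ thus has modulus
\[
\prod_{j\in J}|F_j(w)|\cdot\exp\Big(-Y\sum_{j\in J}t_jm(j)+o(N^{p-1})\Big).
\]
The $t_j$ are distinct, so exactly one bijection minimizes $Y\sum t_jm(j)$. Since $p>1$, its term dominates the sum of all the others. It follows that $U_{W,N}-\sum_{j\in J} U_{F_j,N}\to0$ in measure on $\Omega$. Therefore $U_W=\sum_{j\in J}U_{F_j}$ almost everywhere. Both sides are subharmonic, so they agree everywhere, and $U_W(0)=0$. This proves the claim.

In case (A), we have $|F_j(n)|=|F_{j_0}(n)|$ at all but $o(N)$ integers, so $J=\{1,\dots,k\}$ by Lemma \ref{lem:sampling}(b). At all but $o(N)$ integers, the matrix defining $W$ has rank at most one, and so $W$ vanishes to order at least $k-1$. As $k\sigma<(k-1)\pi$, Lemma \ref{lem:sampling}(a) shows that $W$ is negligible.

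In case (B), the sum $\sum_{j\in J}e^{it_j\Lambda(n)}F_j(n)$ is $O(e^{-cN})$ at all but $o(N)$ integers with $|n-N|<cN$. Multiply the $j$-th row by $e^{it_j\Lambda(n)}$ and add the rows. This shows that $W(n)$ is also exponentially small, again with $o(N)$ exceptions. As $|J|\sigma<\pi$, Lemma \ref{lem:sampling}(b) shows that $W$ is negligible.

In both cases we have contradicted the claim, and Theorem \ref{thm:tool} follows.

\subsection{The radial equation}
Adding a constant to $v$ does not affect our statements, so we assume $v\ge1$. On functions $r^{-(d-1)/2}y(r)Y(x/r)$, where $r=|x|$ and $Y$ is a spherical harmonic of degree $l$, the operator $H$ acts as
\[
L=-\partial_r^2+(\nu^2-\tfrac14)r^{-2}+v(r),\qquad \nu=l+\tfrac d2-1\ge-\tfrac12,
\]
on $L^2(0,\infty)$. For $d=1$, the values $l=0,1$ correspond to even and odd functions. Let $\varphi(r,\lambda)=r^{\nu+1/2}g(r,\lambda)$ be the solution of $L\varphi=\lambda\varphi$ determined by
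\[
g(0)=1,\qquad g'(r)=r^{-2\nu-1}\int_0^rt^{2\nu+1}(v-\lambda)g\,dt .
\]
It is entire in $\lambda$, and holomorphic in $r$ for $|\arg r|<\pi$. The eigenvalues of $L$ are simple, with eigenfunctions $\varphi(\cdot,\lambda)$. By Weyl's law, their counting function is asymptotic to $\frac b\pi\lambda^\rho$.

Put $\mu(r)=(|\lambda|+\max_{[0,r]}|v|)^{1/2}$. Since $|g'(r)|\le\int_0^r\mu^2|g|$ and $\mu$ is nondecreasing, comparison with $\exp\int_0^r\mu$ gives
\begin{equation}\label{eq:crude}
|g(r)-1|\le\exp\Big(\int_0^r\mu\Big)-1,\qquad |g'(r)|\le\mu(r)\exp\Big(\int_0^r\mu\Big).
\end{equation}

At large eigenvalues we have
\begin{equation}\label{eq:norm}
\log\|\varphi(\cdot,\lambda)\|_2=O(\sqrt\lambda).
\end{equation}
The lower bound holds because $|g|\ge\frac12$ on $[0,c\lambda^{-1/2}]$. For the upper bound, choose $R$ so that $Q=v+(\nu^2-\frac14)r^{-2}$ increases on $[R,\infty)$. There $\varphi'^2+(\lambda-Q)\varphi^2$ decreases. By \eqref{eq:crude}, $\varphi'$ and hence $\varphi$ are at most $e^{C\sqrt\lambda}$ in modulus from $R$ up to the point where $Q=\lambda$. Beyond that point $|\varphi|$ decreases, and it does so at least as fast as $e^{-r}$ once $Q\ge\lambda+1$.

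For finer estimates we use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olver}. If $q$ and $\chi$ are holomorphic and $q$ has no zeros, then $y''=(q+\chi)y$ has a solution
\[
q^{-1/4}e^{\pm\int\sqrt q}\,(1+\mathcal E),\qquad |\mathcal E|,\ |q^{-1/2}\mathcal E'|\le e^{\mathcal V}-1 .
\]
Here $\mathcal V$ is the integral of $|q^{-1/4}(q^{-1/4})''-\chi q^{-1/2}|$ over any path from a fixed base point, possibly at infinity, along which $\pm\Re\int\sqrt q$ is nondecreasing.

Let $\lambda\to\infty$ in a closed sector which omits the positive axis, and take $q=v-\lambda$ on $[1,\infty)$. Then $|q|\asymp r^s+|\lambda|$, $\Re\sqrt q\gg|q|^{1/2}$, $q'\ll|q|/r$ and $q''\ll|q|/r^2$. Hence $\mathcal V\ll|\lambda|^{-1/2}$, and $Ly=\lambda y$ has solutions with
\begin{equation}\label{eq:LG}
y_\pm=(1+o(1))\,q^{-1/4}\exp\Big(\pm\int_1^r\sqrt q\Big),\qquad y_\pm'=\pm(1+o(1))\sqrt q\,y_\pm ,
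\end{equation}
uniformly for $r\ge1$. For $y_-$ the error also tends to $0$ as $r\to\infty$. Both \eqref{eq:crude} and \eqref{eq:LG} remain valid if the coefficients $\alpha_m$ are complex.

Set
\[
\Psi(r,\lambda)=\Re\int_0^r\sqrt{t^s-\lambda}\,dt\ge0 .
\]
We have $\sqrt{v(t)-\lambda}=(1+o(1))\sqrt{t^s-\lambda}$ uniformly in $t$, and $r|\lambda|^{1/2}\ll S(r)+|\lambda|^\rho$. So $\Re\int_1^r\sqrt q=\Psi(r,\lambda)+o(S(r)+|\lambda|^\rho)$. By \eqref{eq:crude}, the coefficients of $\varphi$ in the basis $y_\pm$ are $O(e^{C\sqrt{|\lambda|}})$. If $f_0\in L^2$ is supported in $[0,1]$, then $(L-\lambda)^{-1}f_0$ is a multiple of $y_-$ on $[1,\infty)$. This multiple is also $O(e^{C\sqrt{|\lambda|}})$, since the resolvent is bounded and $\|y_-\|_{L^2(1,2)}\ge e^{-C\sqrt{|\lambda|}}$. Therefore, uniformly for $r\ge1$ as $\lambda\to\infty$ in the sector,
\begin{align}
|\varphi(r,\lambda)|&\le\exp\big(\Psi(r,\lambda)+o(S(r)+|\lambda|^\rho)\big),\label{eq:upper}\\
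|(L-\lambda)^{-1}f_0(r)|&\le\exp\big(-\Psi(r,\lambda)+o(S(r)+|\lambda|^\rho)\big).\label{eq:resolvent}
\end{align}

Next we collect the properties of $h_a$. Let $a>1$. The region $\Re\sqrt z<a$ is the inside of a parabola and contains $1$. So, for $\lambda\notin[0,\infty)$, the function $\Re\sqrt{r^s-\lambda}-ar^{s/2}$ changes sign exactly once. By scaling,
\begin{equation}\label{eq:legendre}
\max_{r\ge0}\big(\Psi(r,\lambda)-aS(r)\big)=|\lambda|^\rho h_a(\arg\lambda),
\end{equation}
and the maximum is attained where $\Re\sqrt{r^s-\lambda}=ar^{s/2}$.

The left side of \eqref{eq:legendre} is a continuous supremum of subharmonic functions of $\lambda$, so $h_a$ is trigonometrically convex. It is also even, nonnegative, and continuous in $a$. It decreases strictly in $a$ when $0<|\theta|\le\pi$. For small $\theta>0$, the integrand defining $h_a$ is $O(\theta)$ and is supported in $t\ll\theta^{2/s}$, so $h_a(\theta)=o(\theta)$. In particular $\kappa(a)>0$ for $1<a<a_k$. The quotient defining $\kappa(a)$ vanishes at $0$ and tends to $-\infty$ at $\theta_*$. Thus its maximum is attained in $(0,\theta_*)$ and depends continuously on $a$.

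Finally, scaling and analytic continuation give
\begin{equation}\label{eq:B}
\int_0^\infty\big(\sqrt{t^s+z}-t^{s/2}\big)\,dt=Bz^\rho\quad(|\arg z|<\pi),\qquad B=\frac{b}{\sin\pi\rho}.
\end{equation}
The value of $B$ is found by letting $z\to-1$ and taking imaginary parts. For $z=-e^{i\theta_*}$, which has positive real part, the integrand has positive real part. This gives $h_1(\theta_*)=b$, as stated in the introduction.

\begin{lemma}\label{lem:quant}
There is a function $\Lambda$ as in Theorem \ref{thm:tool}, with $\Lambda(w)\sim(\pi w/b)^{1/\rho}$, such that every large eigenvalue of $L$ equals $\Lambda(n)$ for some integer $n$. The integers that occur have density one.
\end{lemma}

\begin{proof}
Let $\beta=2\pi/(s+2)$. For a large fixed $R$, put $\xi(r)=\int_R^rv^{1/2}$, where the branch is chosen so that $\xi(r)\sim S(r)$ in $|\arg r|\le3\beta/2$. On the rays $\arg r=\pm\beta$ we have $\xi\sim-S(|r|)$.

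For fixed $\lambda$, apply the Liouville--Green theorem with $q=v$ and $\chi=(\nu^2-\frac14)r^{-2}-\lambda$. The integral $\mathcal V$ converges at infinity because $s>2$. We obtain solutions $\psi_\pm\sim v^{-1/4}e^{\xi}$ on the rays $\arg r=\pm\beta$. They are entire in $\lambda$, since the underlying Volterra iteration converges locally uniformly. We also obtain a solution $\psi_0\sim v^{-1/4}e^{-\xi}$ in the whole sector $|\arg r|\le\beta$. For the latter, join $\xi$ to $+\infty$ by a vertical segment and a horizontal half-line, staying at distance $\gg|\xi|$ from the origin.

Define the Wronskians $D_\pm(\lambda)=\varphi\psi_\pm'-\varphi'\psi_\pm$. They are entire, and $D_-(\lambda)=\overline{D_+(\bar\lambda)}$. The Wronskian of $\psi_0$ with either of $\psi_\pm$ equals $2$. At an eigenvalue $\varphi$ is a multiple of $\psi_0$, and hence
\begin{equation}\label{eq:DD}
D_+(\lambda)=D_-(\lambda).
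\end{equation}

We now estimate $D_+$ for large $\lambda$ with $|\arg\lambda|\le\beta$. The substitution $r=e^{i\beta}t$ gives an equation of the same form, with complex potential $\tilde v(t)=e^{2i\beta}v(e^{i\beta}t)=t^s+\cdots$ and spectral parameter $-z=e^{2i\beta}\lambda$. This parameter lies in a closed sector omitting the positive axis. Let $\varphi$, $g$ and $y_-$ refer for the moment to the new equation. Comparing asymptotics as $t\to\infty$, we see that $\psi_+$ becomes a constant times $e^{Z}y_-$, where
\[
Z=\int_1^R\sqrt{\tilde v+z}\,dt+\int_R^\infty\big(\sqrt{\tilde v+z}-\sqrt{\tilde v}\big)\,dt=Bz^\rho+o(|z|^\rho).
\]
The last equality follows from \eqref{eq:B} by scaling and dominated convergence.

By \eqref{eq:LG} at $t=1$, the Wronskian of $\varphi$ and $y_-$ has modulus comparable to $|z|^{1/4}|\gamma|$, where $\gamma=z^{-1/2}g'(1)+(1+o(1))g(1)$. By \eqref{eq:crude}, both $\gamma$ and $g(1)$ are $O(e^{C\sqrt{|z|}})$. For a lower bound we use the identity
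\[
g'(1)\overline{g(1)}=\int_0^1\big(|g'|^2+(\tilde v+z)|g|^2\big)t^{2\nu+1}\,dt .
\]
Divide it by $\sqrt z$, take real parts, and recall that $|g|\ge\frac12$ on $[0,c|z|^{-1/2}]$. This gives $\Re(\gamma\,\overline{g(1)})\ge|z|^{-C}$, and so $|\gamma|\ge e^{-C\sqrt{|z|}}$.

Since $z^\rho=-e^{i\pi\rho}\lambda^\rho$, we conclude that $D_+\neq0$ and $\log|D_+|=-B\Re(e^{i\pi\rho}\lambda^\rho)+o(|\lambda|^\rho)$. Passing to conjugate harmonic functions, we get $\log D_\pm\sim-Be^{\pm i\pi\rho}\lambda^\rho$ in a smaller sector. Hence
\[
w(\lambda)=\frac1{2\pi i}\log\frac{D_-(\lambda)}{D_+(\lambda)}\sim\frac b\pi\lambda^\rho .
\]
This function is holomorphic and real on the real axis. By \eqref{eq:DD}, it takes integer values at large eigenvalues. By Rouch\'e's theorem it has an inverse $\Lambda$ in a smaller truncated sector, and $p=1/\rho$ lies in $(1,2)$. The last assertion follows from Weyl's law.
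\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i) and of the bound in Theorem \ref{thm:coeff}}
Let $a>1$ and $f\in E_a$. Let $Y$ be a spherical harmonic along which $f$ has a nonzero component. Set
\[
f_j(r)=r^{\frac{d-1}2}\int_{\mathbb S^{d-1}}e^{-it_jH}f(rx')\,\overline{Y(x')}\,dx',\qquad G_j(\lambda)=\int_0^\infty f_j(r)\varphi(r,\lambda)\,dr .
\]
By \eqref{eq:crude}, for $r\ge1$ we have $|\varphi|\ll_\eps\exp((1+\eps)S(r)+r|\lambda|^{1/2})$. Since $a>1$, the functions $G_j$ are entire, with $\log|G_j|\le C(1+|\lambda|^\rho)$. At every eigenvalue of $L$, the number $e^{it_j\lambda}G_j(\lambda)$ is independent of $j$. No $G_j$ vanishes identically, because the eigenfunctions are complete. By \eqref{eq:upper} and \eqref{eq:legendre},
\[
h_{G_j}(\theta)\le h_a(\theta),\qquad 0<|\theta|\le\pi .
\]

Let $\kappa=-\max_jh_{G_j}(0)$. We claim that
\begin{equation}\label{eq:claim}
h_a(\theta)\ge\delta_kb\sin\rho\theta-\kappa\cos\rho\theta,\qquad 0<\theta\le\theta_* .
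\end{equation}
If this fails at $\theta_1$, there is $0\le\delta<\delta_k$ with $h_a(\theta_1)\le\delta b\sin\rho\theta_1-\kappa\cos\rho\theta_1$. Trigonometric convexity on $[0,\theta_1]$ and on $[-\theta_1,0]$ then gives
\[
\log|G_j(\lambda)|\le\delta b\,|\Im\lambda^\rho|-\kappa\Re\lambda^\rho+o(|\lambda|^\rho),\qquad|\arg\lambda|\le\theta_1 .
\]
So the functions $F_j(w)=e^{\kappa\pi w/b}G_j(\Lambda(w))$ satisfy \eqref{eq:type} with $\sigma=\pi\delta$. By Lemma \ref{lem:quant}, they satisfy condition (A) of Theorem \ref{thm:tool}. By the definition of $\kappa$, however, $|F_j(N)|\ge e^{-o(N)}$ for some $j$ and some sequence $N\to\infty$. This contradiction proves \eqref{eq:claim}.

Taking $\theta=\theta_*$ in \eqref{eq:claim} gives $h_a(\theta_*)\ge\delta_kb$, that is, $a\le a_k$. This proves Theorem \ref{thm:main}(i).

If $a<a_k$, then \eqref{eq:claim} says that $\kappa\ge\kappa(a)$. For $f$ with a single spherical harmonic component, $\|\Pi_\lambda f\|_2$ is a constant multiple of $|G_1(\lambda)|/\|\varphi(\cdot,\lambda)\|_2$ at the eigenvalues of $L$. The bound in Theorem \ref{thm:coeff} now follows from \eqref{eq:norm}. For $d=1$, apply it to the even and odd parts of $f$.

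\subsection{Proof of Theorem \ref{thm:main}(ii) and of the sharpness in Theorem \ref{thm:coeff}}
We construct radial solutions, so now $l=0$. After a translation in time, $t_1=0$. Let $\lambda_1<\lambda_2<\cdots$ list the eigenvalues of $L$ together with the numbers $\Lambda(n)$ for all large integers $n$. We first solve an interpolation problem.

\begin{lemma}\label{lem:interp}
Let $\delta_k<\delta<1$ and $\eps>0$. Given $c_1,\dots,c_K\in\C$, there are $c_{K+1},c_{K+2},\ldots\in\C$ and entire functions $P_1,\dots,P_k$ such that
\[
P_j(\lambda_n)=e^{-it_j\lambda_n}c_n\quad\text{for all }j,n,\qquad |P_j(\lambda)|\ll\exp\big(\delta B\Re(-\lambda)^\rho+3\eps|\lambda|^\rho\big).
\]
\end{lemma}

\begin{proof}
Put $U(\lambda)=\delta B\Re(-\lambda)^\rho$. Let $X$ be the Hilbert space of entire functions $P$ with $Pe^{-U-3\eps|\lambda|^\rho}\in L^2(\C)$. The exponent has bounded oscillation on unit discs, so the elements of $X$ satisfy the required pointwise bound.

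For large integers $m$ let $w_m=(m+\gamma)/\delta$ and $\mu_m=\Lambda(w_m)$, where $\gamma\in\R$ is chosen so that no $\mu_m$ equals any $\lambda_n$. The product $A(\lambda)=\prod(1-\lambda/\mu_m)$ satisfies $\log|A|\le U+o(|\lambda|^\rho)$. By the maximum principle, $A(\lambda)/(\lambda-\mu_m)\ll e^{U+\eps|\lambda|^\rho/2}$ uniformly in $m$. For integers $\ell\ge1$, put $M_\ell=\sup_{t>0}t^\ell e^{-\eps t^\rho}=(\ell/e\eps\rho)^{\ell/\rho}$. Then
\begin{equation}\label{eq:test}
\Big\|\frac{\lambda^\ell A(\lambda)}{\lambda-\mu_m}\Big\|_X\ll\sup_{t>0}t^\ell e^{-2\eps t^\rho}=2^{-\ell/\rho}M_\ell ,
\end{equation}
uniformly in $m$ and $\ell$.

Let $\mathcal Y$ be the space of finitely supported arrays $y=(y_{j,n})$ such that
\begin{equation}\label{eq:dual}
\sum_{j=1}^ke^{-it_j\lambda_n}y_{j,n}=0\qquad\text{for all }n>K .
\end{equation}
Regard $y_j$ as the functional $P\mapsto\sum_ny_{j,n}P(\lambda_n)$ on $X$. We shall prove that
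\begin{equation}\label{eq:apriori}
\max_{j,n}|y_{j,n}A(\lambda_n)|\,e^{\eps\lambda_n^\rho}\ll\sum_j\|y_j\|_{X^*},\qquad y\in\mathcal Y .
\end{equation}
This implies the lemma. Indeed, by \eqref{eq:apriori} and the Hahn--Banach theorem, there are $P_j\in X$ with
\[
\sum_jy_j(P_j)=\sum_{n\le K}c_n\sum_je^{-it_j\lambda_n}y_{j,n},\qquad y\in\mathcal Y .
\]
Testing with arrays supported at a single $n$ gives the interpolation conditions.

Suppose that \eqref{eq:apriori} fails. Take a sequence in $\mathcal Y$ for which the left side equals $1$ and the right side tends to $0$. We may assume that the indices $n$ at which the maximum is attained either stay bounded or tend to infinity.

In the first case, along a subsequence, $y_{j,n}A(\lambda_n)$ converges to a nonzero array with $|z_{j,n}|\le e^{-\eps\lambda_n^\rho}$. Testing with $\lambda^\ell A\in X$ gives $\sum_nz_{j,n}\lambda_n^\ell=0$ for all $\ell\ge0$. Since $\rho>\frac12$, the function $\sum_nz_{j,n}\cos(\zeta\sqrt{\lambda_n})$ is entire in $\zeta$, and all its Taylor coefficients vanish. It is therefore zero, which forces $z_{j,n}=0$ for all $j,n$. This is a contradiction.

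In the second case the maximum is attained at a point $\Lambda(N)$, where $N\to\infty$ through integers. Put
\[
\ell=\lfloor\eps\rho\Lambda(N)^\rho\rfloor\asymp N,\qquad z_{j,n}=\frac{y_{j,n}A(\lambda_n)\lambda_n^\ell}{M_\ell},\qquad R_j(\lambda)=\sum_n\frac{z_{j,n}}{\lambda_n-\lambda}.
\]
Then $\sum_n|z_{j,n}|\le M_{\ell+2}M_\ell^{-1}\sum_n\lambda_n^{-2}\le N^C$. By the choice of $\ell$, we have $|z_{j,n}|\gg1$ for the maximizing pair $(j,n)$. By \eqref{eq:test}, $R_j(\mu_m)\ll e^{-cN}$ uniformly in $m$. For a small fixed $\eta$, the function
\[
F_j(w)=\sin\pi w\,\bigg(\frac{R_j(\Lambda(w))}{\sin\pi(\delta w-\gamma)}-\sum_{|w_m-N|<\eta N}\frac{(-1)^mR_j(\mu_m)}{\pi\delta\,(w-w_m)}\bigg)
\]
is holomorphic in $|w-N|<\eta N$.

If $w$ is at distance at least $\frac1{20}$ from the integers and from the $w_m$, then $|\Lambda(w)-\lambda_n|\ge1$ for all $n$, because the inverse of $\Lambda$ has derivative tending to zero. At such points
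\[
|F_j(w)|\le N^C\big(e^{\pi(1-\delta)|\Im w|}+e^{-cN+\pi|\Im w|}\big).
\]
The excluded discs form clusters of at most two, so the maximum principle extends this bound to them. Hence, on a smaller disc of radius comparable to $N$, the $F_j$ satisfy \eqref{eq:type} with $\sigma=\pi(1-\delta)<\pi/k$.

At an integer $n'$ with $\Lambda(n')=\lambda_n$ we have
\[
F_j(n')=\frac{(-1)^{n'+1}\pi\,z_{j,n}}{\Lambda'(n')\sin\pi(\delta n'-\gamma)} .
\]
By \eqref{eq:dual}, condition (B) of Theorem \ref{thm:tool} holds with the times $-t_j$. But $\max_j|F_j(N)|\gg1/N$, contradicting that theorem. This proves \eqref{eq:apriori}.
\end{proof}

The next lemma turns growth in $\lambda$ into decay in $x$.

\begin{lemma}\label{lem:PW}
Let $a'>1$, and let $h\le h_{a'}$ be continuous on $[-\pi,\pi]$, with $h(0)<0$. Let $G$ be entire, with $|G(\lambda)|\ll\exp(|\lambda|^\rho h(\arg\lambda))$. If $f_0\in L^2(\R^d)$ is radial and supported in the unit ball, then $|G(H)f_0(x)|\ll e^{-aS(|x|)}$ for every $a<a'$.
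\end{lemma}

\begin{proof}
The function $G(H)f_0$ lies in the domain of every power of $H$, so it is bounded. We may thus assume that $r=|x|$ is large.

Consider the parabola $\{\lambda\colon\Re\sqrt{r^s-\lambda}=a'r^{s/2}\}$. It is the dilate by $r^s$ of a fixed parabola. It meets each ray $\arg\lambda=\theta\neq0$ once, at a point which goes to infinity as $\theta\to0$. So we can choose $c,\theta_1>0$, independent of $r$, such that $h\le-c$ on $[-\theta_1,\theta_1]$, and $c|\lambda|^\rho\ge2a'S(r)$ at the points of the parabola with argument $\pm\theta_1$.

Let $\Gamma$ be the arc $|\arg\lambda|\ge\theta_1$ of the parabola, continued to infinity along the rays $\arg\lambda=\pm\theta_1$. This contour encloses the spectrum, and $G$ decays rapidly between the rays. With the appropriate orientation,
\[
G(H)f_0=\frac1{2\pi i}\int_\Gamma G(\lambda)(H-\lambda)^{-1}f_0\,d\lambda .
\]
We estimate the integrand at $x$ by \eqref{eq:resolvent}. On the arc, $|\lambda|^\rho\asymp S(r)$, and \eqref{eq:legendre} gives $|\lambda|^\rho h_{a'}(\arg\lambda)-\Psi(r,\lambda)=-a'S(r)$. So the arc contributes at most $e^{-(a'-o(1))S(r)}$. On the rays, $\Psi\ge0$ and $|G|\ll e^{-c|\lambda|^\rho}$, so their contribution is $O(e^{-a'S(r)})$.
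\end{proof}

We can now finish the construction. It is enough to treat $1<a<a_k$. Choose $a<a'<a''<a_k$. Every sinusoid can be written as
\[
\tau(\theta)=\delta B\cos\rho(\pi-\theta)+\omega\cos\rho\theta=\delta b\sin\rho\theta+\tau(0)\cos\rho\theta .
\]
We need one for which
\begin{equation}\label{eq:tau}
\tau\le h_{a''}\ \text{on }[0,\pi],\qquad\delta_k<\delta<1,\qquad\omega\ge0,
\end{equation}
and $\tau(0)$ is negative and as close as we please to $-\kappa(a'')$.

Let $\tau^0$ be a supporting sinusoid of $h_{a''}$ at $\theta_*$, with parameters $\delta^0,\omega^0$. Then $\delta^0=h_{a''}(\theta_*)/b\in(\delta_k,1)$. Also $\tau^0\le h_{a''}$ on $[-\theta_*,3\theta_*]$, an interval which contains $[0,2\pi-\theta_*]$. Since $h_{a''}(2\pi-\theta_*)=h_{a''}(\theta_*)$, we get
\[
0\ge\tau^0(2\pi-\theta_*)-\tau^0(\theta_*)=\omega^0\sin2\pi\rho .
\]
As $\frac12<\rho<1$, this means $\omega^0\ge0$.

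Next let $\tau^1(\theta)=\delta_kb\sin\rho\theta-\kappa(a'')\cos\rho\theta$. It touches $h_{a''}$ from below at a point of $(0,\theta_*)$, so it lies below $h_{a''}$ on $[0,\pi]$. The sinusoid $(\delta_k/\delta^0)\tau^0$ has the same parameter $\delta$ and also lies below $h_{a''}\ge0$. By the definition of $\kappa(a'')$, its value at $0$ is at most $\tau^1(0)$. Hence $\tau^1$ also has $\omega\ge0$. Any convex combination of $\tau^1$ and $\tau^0$ with a small positive weight on $\tau^0$ is then as required. Fix such a $\tau$.

Let $E$ be a canonical product with negative zeros such that $\log E(\lambda)\sim\omega\lambda^\rho$ off the negative axis, with $E=1$ if $\omega=0$. By \eqref{eq:tau}, and since $\tau(0)<0$, the function $h(\theta)=\tau(|\theta|)+4\eps$ satisfies $h\le h_{a'}$ and $h(0)<0$ when $\eps$ is small. Take $P_j$ from Lemma \ref{lem:interp} and put $G_j=EP_j$. Then $|G_j(\lambda)|\ll\exp(|\lambda|^\rho h(\arg\lambda))$.

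Let $f_0\ge0$ be a radial bump function. If its support is close enough to the origin, it is not orthogonal to any radial eigenfunction with eigenvalue at most $\lambda_K$, because these eigenfunctions do not vanish at the origin. Set $f=G_1(H)f_0$. Then
\[
e^{-it_jH}f=G_j(H)f_0,\qquad j=1,\dots,k,
\]
so $f\in E_a$ by Lemma \ref{lem:PW}. The coefficients of $f$ along the radial eigenfunctions with eigenvalue at most $\lambda_K$ can be prescribed freely, and $K$ is arbitrary. This proves Theorem \ref{thm:main}(ii).

It remains to show that $\kappa(a)$ is optimal. Take a nonzero $f$ as above, and let
\[
\widetilde G(\lambda)=G_1(\lambda)\int_0^1r^{\frac{d-1}2}f_0(r)\varphi(r,\lambda)\,dr .
\]
At the eigenvalues of $L$, the norm $\|\Pi_\lambda f\|_2$ is a constant multiple of $|\widetilde G(\lambda)|/\|\varphi(\cdot,\lambda)\|_2$. By \eqref{eq:crude}, the integral is an entire function of order at most $\frac12$, so $h_{\widetilde G}=h_{G_1}$.

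Evaluating a supporting sinusoid of $h_{P_1}$ at $\pi$ at the points $0$ and $2\pi$ gives $h_{P_1}(0)\ge h_{P_1}(\pi)\cos\pi\rho$. Since $\cos\pi\rho<0$ and $h_{P_1}(\pi)\le\delta B+3\eps$, we obtain
\[
h_{\widetilde G}(0)=\omega+h_{P_1}(0)\ge\omega+\delta B\cos\pi\rho-3\eps=\tau(0)-3\eps .
\]
Also $h_{\widetilde G}(\pm\theta_*)\le\delta b+4\eps<b$ for small $\eps$. By trigonometric convexity, the function $\widetilde G(\Lambda(w))\exp(-h_{\widetilde G}(0)\pi w/b)$ has type less than $\pi$ in the sense of Section \ref{sec:tool}. It is not negligible along a suitable sequence $N\to\infty$. Lemma \ref{lem:sampling}(b), Lemma \ref{lem:quant} and \eqref{eq:norm} now give
\[
\limsup_{\lambda\to\infty}\lambda^{-\rho}\log\|\Pi_\lambda f\|_2\ge\tau(0)-3\eps .
\]
The right side can be made as close to $-\kappa(a)$ as we wish, by taking $a''$ close to $a$. This completes the proof of Theorem \ref{thm:coeff}.

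\subsection{The quartic oscillator}
We end by computing $a_2$ for $s=4$. Here $\theta_*=2\pi/3$. Put $z=e^{i\pi/3}$, and let $x>0$ be determined by $\Re\sqrt{x^4+z}=ax^2$. Integration by parts gives
\[
\int_0^x\sqrt{t^4+z}\,dt=\frac x3\sqrt{x^4+z}+\frac{2z}3\int_0^x\frac{dt}{\sqrt{t^4+z}} .
\]
In terms of the lemniscatic integral $I(w)=\int_0^w(1-\zeta^4)^{-1/2}d\zeta$, we therefore have
\[
h_a(\theta_*)=\tfrac23\Re I(xe^{i\pi/6}),\qquad b=\tfrac23I(1).
\]
Fagnano's identity
\[
I(w)+I\bigg(\sqrt{\frac{1-w^2}{1+w^2}}\,\bigg)=I(1)
\]
is checked by differentiation for $0<w<1$. It extends analytically to the part of the unit disc in the first quadrant.

Let $\phi=\frac{1+\sqrt5}2$, $x^2=1/\phi$ and $w=xe^{i\pi/6}$. Then $w^2+\bar w^2+w^2\bar w^2=x^2+x^4=1$, so the square root in Fagnano's identity equals $\bar w$. Hence $2\Re I(w)=I(1)$, that is, $h_a(\theta_*)=b/2$. Since $|1+\phi^2z|^2=1+\phi^2+\phi^4=4\phi^2$, the corresponding value of $a$ is given by
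\[
a_2^2=\Big(\Re\sqrt{1+\phi^2z}\Big)^2=\frac12\Big(2\phi+1+\frac{\phi^2}2\Big)=\frac{5\phi+3}4=\frac{\phi^5}4 .
\]
This completes the proof of Theorem \ref{thm:main}. As $S(r)=r^3/3$, the constant in the abstract is $a_2/3$.

\end{document}
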